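# Decay and survival of dark solitons of arbitrary depth in a dissipative gravitating quantum fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grey solitons of any fixed depth are studied in the full dissipative Gross–Pitaevskii–Poisson system on a ring of length $L$, with no small-amplitude reduction and with rigorous error bounds. Below the Jeans length $\lambda_J$, the depth obeys a logistic decay law that contains no gravitational term. Without dissipation, a soliton deeper than $(L/\lambda_J)^2$ survives for all time. At a discrete set of resonant depths, gravity produces a reversible oscillation of size $L^{-1/3}$. Above the Jeans length the soliton triggers the Jeans instability, and the onset time is obtained with its explicit constant.

## 1 Introduction

Self-gravitating Bose–Einstein condensates serve as models of dark matter halos and boson stars. When the bosons repel each other, the basic one-dimensional excitation is the dark soliton, a travelling dip in the density. Its fate under gravity and thermal damping is the subject of this work.

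Ghosh and Chakrabarti [1] treated shallow solitons in such a fluid, and Sahu, Sinha and Roychoudhury [2] added dissipation. Reductive perturbation theory and an adiabatic ansatz led in [2] to a law for the depth $N$ and a finite extinction time. In the units of Section 2 these read
$$\frac{d\sqrt N}{dt}=-\frac23\nu\sqrt N-\frac{k_J^2}{2},\qquad t_c=\frac{3}{2\nu}\ln\Big(1+\frac{4\nu\sqrt{N_0}}{3k_J^2}\Big),\tag{1}$$
where $\nu$ is the damping constant and $k_J$ the Jeans wave number. The gravitational term is the terminal damping that Grimshaw, He and Ostrovsky [3] found for rotating fluids.

Without gravity, damping laws for deep solitons are known from formal perturbation and variational methods [4,5]. Motion on a prescribed slow background is studied in [6,7]. Rigorous results include the orbital stability of undamped dark solitons [8,9] and the large modulation of forced KdV solitons [10]. To our knowledge, none of the earlier work controls a soliton in the gravitating model, or proves its damping law.

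Here we treat the full model at any fixed depth $0<N_0<1$. Put $\gamma=L/\lambda_J$.

- For $\gamma<1$ we prove the law $\dot N=-\frac43\nu N(1-N)$ with error $O(\sqrt{\nu+1/L})$. While $N>\gamma^2$, no relation between damping and gravity is needed. Shallower nonresonant solitons are controlled on the time scale $k_J^{-2}$ of (1) (Theorem 1).
- At the resonant depths $\gamma^2/j^2$ this error bound fails, and we find the dynamics that replaces it (Theorem 2).
- For $\gamma>1$ the uniform background breaks down after a time of order $k_J^{-1}\ln L$, far earlier than $k_J^{-2}$ (Theorem 3).

Section 2 sets up the model, and Section 3 treats its long waves. Section 4 derives the three theorems, and Section 5 discusses them.

## 2 Basic Governing Equations

Let $m_B$ be the boson mass and $c_s$ the sound speed. We measure density in units of its equilibrium value, length in units of $\hbar/m_Bc_s$, and time in units of $(1+\nu^2)\hbar/m_Bc_s^2$. With the equilibrium chemical potential subtracted, the model of [2] is
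$$\psi_t=-(i+\nu)\Big[-\tfrac12\psi_{xx}+\big(|\psi|^2-1+\Phi[|\psi|^2]\big)\psi\Big],\qquad x\in\mathbb R/L\mathbb Z .\tag{2}$$
We write
$$k=2\pi/L,\qquad \gamma=k_J/k,\qquad \varepsilon=\nu+1/L,\qquad \hat f_j=L^{-1}\!\int fe^{-ijkx}dx .$$
The Poisson operator $\Phi$ multiplies $\hat f_j$ by $-\gamma^2/j^2$ and annihilates constants. Its kernel is piecewise quadratic, which gives
$$\|\Phi[f]\|_\infty+L\|\Phi[f]_x\|_\infty\lesssim \|f\|_{L^1}/L .\tag{3}$$
The bound persists if finitely many modes are removed. Throughout, $\gamma$ is fixed, and implied constants are independent of $\nu$, $L$ and $t$.

Smooth solutions of (2) persist while their $H^1$ norm stays bounded. The density $\rho=|\psi|^2$ and velocity $u=(\arg\psi)_x$ obey
$$\rho_t+(\rho u)_x=-2\nu\rho\mu,\qquad u_t+\mu_x=\nu\Big(\frac{(\rho u)_x}{2\rho}\Big)_x,\tag{4}$$
$$\mu=\frac{u^2}2+\rho-1+\Phi[\rho]-\frac14(\ln\rho)_{xx}-\frac{\rho_x^2}{8\rho^2}.$$

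For a pair $Z=(n,m)$ we put $Z^\flat=(m,n)$. We denote the $H^1\times L^2$ norm by $\|\cdot\|$, its dual norm by $\|\cdot\|_*$, and the $L^2$ pairing by $\langle\cdot,\cdot\rangle$.

On a background of density $b$, with $\rho=b+n$, the energy density is
$$h=\frac{n_x^2}{8\rho}+\frac{\rho m^2}2+\frac{n^2}2 .$$
For constant $b$, the soliton of speed $0<c<\sqrt b$ is the critical point $Q_{c,b}=(n,m)$ of $\int(h-cnm)$ given by
$$n=-\kappa^2\operatorname{sech}^2\kappa x,\qquad m=cn/\rho,\qquad \kappa^2=b-c^2 .$$
Put $\varphi=2\arccos(c/\sqrt b)$. Using $n_x^2=4n^2(\rho-c^2)$, we find
$$\begin{gathered}\int n=-2\kappa,\qquad \int m=-\varphi,\qquad p:=\int nm=b\varphi-2c\kappa,\qquad e:=\int h=\tfrac43\kappa^3,\\ \partial_cp=-4\kappa,\qquad de=c\,dp+\Xi\,db,\qquad \Xi:=\int h_b=2\kappa-c\varphi,\\ \int\Big(2\rho m^2+\frac{n_x^2}{2\rho}\Big)=\tfrac83\kappa^3 .\end{gathered}\tag{5}$$

Let $\mathcal L$ be the Hessian of $\int(h-cnm)$ at $Q$ on the line. Its kernel is spanned by $Q_x$, and $\mathcal L\partial_cQ=Q^\flat$. Proposition 1 of [9] gives, locally uniformly in $(c,b)$,
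$$\langle\mathcal Lw,w\rangle\gtrsim\|w\|^2\quad\text{if}\quad\langle w,Q_x\rangle=\langle w,Q^\flat\rangle=0.\tag{6}$$
Rescaling from [9] changes only the first condition, which may be replaced by any condition transversal to the kernel.

On the ring we cut $Q$ off smoothly beyond distance $L/4$ and suppress the resulting exponentially small errors. The initial state is
$$(\rho-1,u)=Q_{c_0,1}+(0,\varphi_0/L),\qquad N_0=\kappa_0^2=1-c_0^2\in(0,1).\tag{7}$$
The uniform counterflow makes $\psi$ periodic. Theorems 1 and 2 also allow any smooth perturbation of (7) of norm $O(L^{-1/2})$. The depth at later times is $N(t)=1-\min_x\rho$.

## 3 Linear Dispersion Relation and Long Waves

A linear wave $e^{iKx+\sigma t}$ about $(\rho,u)=(1,0)$ satisfies
$$\sigma^2+\nu\big(2a+\tfrac12K^2\big)\sigma+(1+\nu^2)K^2a=0,\qquad a=1+\frac{K^2}4-\frac{k_J^2}{K^2}.$$
A growing root exists exactly when $a<0$. Thus dissipation does not relax the Jeans criterion, contrary to the conclusion drawn in [2]. For $\nu>0$ the growth rate even diverges like $2\nu k_J^2/K^2$ as $K\to0$. This is why we work on a ring.

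We also need the nonlinear driving of the long waves. Put $s=kt$, $\Gamma=\nu/k$ and $v_j^2=1-\gamma^2/j^2$, and let a prime denote $d/ds$. Suppose that $\rho$ lies between fixed positive bounds, and let $E=1+\|(\rho-1,u)\|^2$. For fixed $j\neq0$, the Fourier coefficients of (4) give
$$\begin{aligned}\hat\rho_j'&=-ij(\hat u_j+\hat S_j)-2\Gamma v_j^2\hat\rho_j+O\big((\Gamma+k)E/L\big),\\ \hat u_j'&=-ij(v_j^2\hat\rho_j+\hat B_j)+O\big((\Gamma+k)E/L\big),\end{aligned}\tag{8}$$
where $S=(\rho-1)u$ and $B=u^2/2-\rho_x^2/8\rho^2$.

To obtain the remainders, note that every nonlinear term, including $S$ and $B$, has $L^1$ norm $O(E)$. The neglected terms containing $\rho_{xx}$, $u_{xx}$ and $(\ln\rho)_{xx}$ carry two extra factors of $k$, which multiply Fourier coefficients of size $O(\sqrt{E/L})$. On a soliton, $\int S=p$ and $\int B=\Xi$.

## 4 Evolution of Nonlinear Structures of Arbitrary Depth

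### 4.1 Separating the soliton from the background

We shall compare the soliton with the solution of $\dot c_*=\frac23\nu c_*(1-c_*^2)$, $c_*(0)=c_0$. Its depth is
$$N_*(t)=1-c_*^2=\frac{N_0}{N_0+(1-N_0)e^{4\nu t/3}}.\tag{9}$$
Fix $T,\delta>0$ and integers $0\le M\le M'$. We work on an interval $[0,t_1]$ on which
$$\nu t_1\le T,\qquad \gamma^2/(M'+1)^2\le N_*-\delta.\tag{10}$$

Let $\Pi$ project onto the modes $|j|\le M$. Write $(\rho,u)=(b,V)+Z$ with $Z=(n,m)$. The background $(b,V)$ starts from $(1,0)$ and solves
$$b_t+(bV)_x=-2\nu b\bar\mu,\quad V_t+\bar\mu_x=0,\quad \bar\mu=\tfrac12V^2+b-1+\Phi[b]+\Phi[\Pi n].\tag{11}$$
Given $\rho$, this is a symmetrizable hyperbolic system with smooth forcing, so it is locally solvable. For $M=0$ its solution is $(1,0)$.

With $|f|_5^2=\sum(1+j^{10})|\hat f_j|^2$, define
$$A=|(b-1,V)|_5+|\Phi[\Pi n]|_5,\qquad \lambda=\nu+A/L,$$
$$\bar A(t)=\sup_{[0,t]}A+\varepsilon\int_0^tA,\qquad W(t)=\sup_{[0,t]}L\!\!\sum_{M<|j|\le M'}\!\!|\hat n_j|^2 .$$
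We assume that $\varepsilon$, $\bar A$ and $W$ are small.

Let a subscript $X$ denote evaluation at $x=X$. Near the soliton family, the implicit function theorem and $\partial_cp\ne0$ determine $c(t)$ and $X(t)$ through
$$Z=Q+w,\quad Q=Q_{c,b_X}(\cdot-X),\quad \langle w,Q_x\rangle=0,\quad P:=\int nm=p(c,b_X).$$
In particular $\langle w,Q^\flat\rangle=O(\|w\|^2)$. We assume provisionally that $\|w\|$ and $|c-c_*|$ are small. Section 4.3 removes this assumption. Set
$$\eta=\|w\|^2+\varepsilon,\qquad U=V+c,\qquad \mathcal G=\Phi(1-\Pi),$$
$$H=\int h+\tfrac12\langle n,\mathcal Gn\rangle,\qquad R=\nabla H(Z)-cZ^\flat .$$

Let $JZ=-Z^\flat_x$, which is skew, and let $D$ be the symmetric operator with form
$$\langle DZ,\tilde Z\rangle=\int\Big(2\rho n\tilde n+\frac{m_x\tilde m_x}{2\rho}\Big).$$
Put $\mathcal D^2=\langle DR,R\rangle$. Subtracting (11) from (4) gives the exact equation
$$Z_t=JR-(UZ)_x-\nu D(R+UZ^\flat)-2\nu\bar\mu\,(n,0)+f,\tag{12}$$
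where
$$f=\Big(-2\nu\rho r,\ -r_x+\nu\big((bV)_x/2\rho\big)_x\Big),\qquad r=-\frac{b_{xx}}{4\rho}+\frac{b_x^2}{8\rho^2}.$$
Each derivative of the background gains a factor $1/L$, so $\|f\|\lesssim\varepsilon A/L$.

A *profile* will mean a smooth pair depending on $(x-X,c,b_X)$ that decays exponentially in $x-X$ with all its derivatives. By (3), $\|\mathcal Gn\|_\infty\lesssim L^{-1}+L^{-1/2}\|w\|\lesssim\eta$. Taylor expansion about $Q$ therefore gives, for every profile $g$,
$$\|R\|_*\lesssim\sqrt\eta,\qquad \langle R,g\rangle=\langle\mathcal Lg,w\rangle+O(\eta).\tag{13}$$
Replacing $Z$ by $Q$ in the second argument and using Cauchy–Schwarz gives
$$\langle DR,UZ^\flat\rangle=U_X\langle R,g_1\rangle+O(\mathcal D\sqrt\eta)\tag{14}$$
for a profile $g_1$. The same holds with $1$ in place of $U$.

Pairing (12) with $Z^\flat$, and using (5), (13) and (14), we obtain
$$\begin{aligned}\dot P&=-\int\big(b_xh_b+(V_x+2\nu\bar\mu)nm\big)-\nu\langle D(R+UZ^\flat),Z^\flat\rangle+\langle f,Z^\flat\rangle\\ &=-\tfrac83\nu c\kappa^3+O\big(\varepsilon A+\nu(1+\mathcal D)\sqrt\eta\big).\end{aligned}\tag{15}$$
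Since $Q$ is even, differentiating $\langle Z,Q_x\rangle=0$ gives
$$(U_X-\dot X)\langle Z,Q_{xx}\rangle=\langle R,JQ_x\rangle+O\big(\varepsilon+(|\dot c|+|\dot b_X|)\|w\|\big).$$
Here $\langle Z,Q_{xx}\rangle=-\langle Q_x,Q_x\rangle+O(\|w\|)$. Moreover $|\dot b_X|\lesssim\lambda(1+|\dot X|)$ and $|\dot c|\lesssim|\dot P|+|\dot b_X|$. Hence, for a profile $g_0$,
$$\dot X=U_X+\langle g_0,w\rangle+O(\eta+\nu\mathcal D\sqrt\eta),\qquad |\dot c|+|\dot b_X|\lesssim\lambda+\nu\mathcal D.\tag{16}$$

### 4.2 Averaging the terms linear in the radiation

A direct bound on the terms linear in $w$ would allow an error of order one by the time $1/\nu$. We show that each such term is a time derivative up to quadratic errors. The test function is a truncated primitive of a profile. Similar primitives appear in instability proofs for KdV-type equations [11].

Let $g$ be a profile. There is a profile $\tilde g$ with
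$$\mathcal L\tilde g=g-a_1Q_x-a_2Q^\flat,\qquad\langle\tilde g,Q^\flat\rangle=0 .$$
Indeed, the second row of $\mathcal L$ is algebraic. Eliminating it leaves a Sturm–Liouville operator whose potential tends to $1-c^2/b_X>0$. We choose $a_1$ by the Fredholm alternative. We then add a multiple of $\partial_cQ$, using $\langle\partial_cQ,Q^\flat\rangle=-4\kappa$. By (13) and the constraints on $w$, we have $\langle g,w\rangle=\langle R,\tilde g\rangle+O(\eta)$.

Take a smooth cutoff $\theta$ supported in $(-\frac12,\frac12)$ and equal to one on $[-\frac14,\frac14]$. Define
$$\zeta=-\theta\big(\varepsilon(x-X)\big)\int_X^x\tilde g^\flat,\qquad I=\langle w,\zeta\rangle .$$
Then $\zeta$ is bounded and $\|\zeta\|\lesssim\varepsilon^{-1/2}$. The difference $J\zeta-\tilde g$ has norm $O(\sqrt\varepsilon)$ and vanishes within distance $1/4\varepsilon$ of $X$. By (12) and (16), $\dot I$ consists of four contributions:

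- The term $-\langle R,J\zeta\rangle$ equals $-\langle g,w\rangle+O(\eta)$.
- The transport term $-\langle(U-\dot X)Z^\flat,J\zeta\rangle$ is $O(\eta(1+\nu\mathcal D))$, because $\langle Q^\flat,\tilde g\rangle=0$.
- The damping terms and $f$ give $O(\nu\mathcal D\varepsilon^{-1/2}+\varepsilon\sqrt{\eta/\varepsilon})$.
- The variation of $c$ and $b_X$ gives $O((\varepsilon+\nu\mathcal D)\sqrt{\eta/\varepsilon})$.

Thus $|I|\lesssim\sqrt{\eta/\varepsilon}$ and $\dot I=-\langle g,w\rangle+O(\eta+\nu\mathcal D\sqrt{\eta/\varepsilon})$.

Now let $\alpha(t)$ satisfy $|\alpha|\lesssim\ell$ and $|\dot\alpha|\lesssim\ell(\varepsilon+\nu\mathcal D)$, for some weight $\ell(t)\lesssim\varepsilon$. It follows that
$$\alpha\langle g,w\rangle=-\frac d{dt}(\alpha I)+O(\ell\eta+\nu\mathcal D\sqrt\eta),\qquad \alpha I=O(\sqrt{\varepsilon\eta}).\tag{17}$$

### 4.3 The energy estimate

Consider the excess energy $F=H-e(P,b_X)$. We claim that
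$$C^{-1}\|w\|^2-C(\varepsilon+W)\le F\le C\eta.\tag{18}$$
At $Q$, the functional $H-cP$ has value $e-cp+O(1/L)$ and gradient $O(L^{-1/2})$, by (3). This gives the upper bound.

For the lower bound, remove the modes $M<|j|\le M'$ from $\mathcal G$, at a cost $O(W)$. By (10), the remaining operator $\tilde{\mathcal G}$ has norm at most $N_*-\delta$. It suffices to show that the resulting Hessian is coercive on $w$.

Choose $\theta_0^2+\theta_1^2=1$, with $\theta_0$ localized on the scale $\sqrt L$ about $X$. The local part of the Hessian splits into its values on $\theta_0w$ and $\theta_1w$, with error $o(1)\|w\|^2$. The first value is controlled by (6). On the support of $\theta_1$ the soliton is exponentially small, and the form has density
$$\frac{w_{1x}^2}{4b}+b\Big(w_2-\frac{cw_1}b\Big)^2+\Big(1-\frac{c^2}b\Big)w_1^2,\qquad 1-\frac{c^2}{b}\ge N_*-\frac\delta2 .$$
Applying (3) to $(1-\theta_1)w_1$ gives
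$$|\langle w_1,\tilde{\mathcal G}w_1\rangle|^{1/2}\le(N_*-\delta)^{1/2}\|\theta_1w_1\|_{L^2}+CL^{-1/4}\|w\| .$$
The margin $\delta/2$ proves (18).

Next we differentiate $F$. Put $\Sigma=nh_n+mh_m+2n_xh_{n_x}-h$. Integration by parts gives
$$\langle\nabla H,(VZ)_x\rangle=\int\big(V_x\Sigma-Vb_xh_b+V_{xx}nh_{n_x}-Vn(\mathcal Gn)_x\big).$$
The last two terms are $O(\lambda\eta)$. The same identity for $Q$ on the line, with $V=x$ and no gravity, shows that $\int\Sigma(Q)=cp$. From (5) and (12),
$$\begin{aligned}\dot F+\nu\mathcal D^2={}&\int(b_t+Ub_x)h_b-\Xi\,(b_t+\dot Xb_x)_X-\int V_x(\Sigma-cnm)\\&-\nu\langle DR,UZ^\flat\rangle-2\nu\langle R_1,\bar\mu n\rangle+O(\lambda\eta).\end{aligned}$$

The densities $h_b$, $\Sigma$ and $nm$ vanish to second order at $Z=0$ and are at most quadratic in $(n_x,m)$. Their coefficients are $O(\lambda)$, with gradients $O(\lambda/L)$. We may therefore expand to first order in $w$ and freeze the coefficients at $X$, with error $O(\lambda\eta)$.

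The terms of order zero cancel, since $\int h_b(Q)=\Xi$ and $\int\Sigma(Q)=cp$. By (13), (14) and (16), what remains is a finite sum
$$\dot F+\nu\mathcal D^2=\sum\alpha\langle g,w\rangle+O(\lambda\eta+\nu\mathcal D\sqrt\eta).$$
Each $\alpha$ is a smooth function of $(c,b_X,V_X)$ multiplied by one of $b_x$, $V_x$, $\nu$, $\nu\bar\mu$, evaluated at $X$. Equations (11) and (12) give $|b_{xt}|+|V_{xt}|\lesssim\varepsilon A/L$ and $|\bar\mu_t|\lesssim\varepsilon$. Hence (17) applies with $\ell=\lambda$.

We integrate, use (18), and absorb $\sqrt{\varepsilon\eta}$ and $\nu\mathcal D\sqrt\eta$ by Young's inequality. This gives
$$\eta(t)+\nu\int_0^t\mathcal D^2\lesssim\varepsilon+W(t)+\int_0^t\lambda\eta .$$
Since $\int_0^t\lambda\le T+\bar A$, Gronwall's inequality applies. In particular $\nu\int_0^t\mathcal D\lesssim1$.

Finally, $P=p(c,1)+O(A)$, while $p(c_*,1)$ solves (15) with $b=1$ and no remainder. A second use of Gronwall's inequality compares $c$ with $c_*$. Altogether,
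$$\|w\|^2+\nu\int_0^t\mathcal D^2\lesssim\varepsilon+W,\qquad |c-c_*|\lesssim\sqrt{\varepsilon+W}+\bar A.\tag{19}$$
These bounds improve the provisional assumptions. By continuity, under (10) the solution exists, has no zeros and satisfies (19) as long as $\varepsilon+W+\bar A$ stays below a fixed small constant.

### 4.4 The decay law below the Jeans length

Let $\gamma<1$ and take $M=0$, so that $A=0$. If $N_*\ge\gamma^2+\delta$, we may also take $M'=0$. Then $W=0$, and (19) needs no further input.

For shallower solitons, $N_*$ is still bounded below when $\nu t\le T$. Hence (10) holds for a large $M'$ and a suitable margin. Put $z_j^\pm=v_j\hat\rho_j\pm\hat u_j$. Let $y(t)$ be the supremum of $L|z_j^\pm|$ over $[0,t]$, both signs and $1\le j\le M'$. Then $y(0)\lesssim1$ and $W\lesssim y^2/L$.

Expanding $S$ and $B$ about $Q$ in (8) gives
$$\frac d{dt}\big(Lz_j^\pm e^{\pm ijkv_jt}\big)=ke^{-i\vartheta}\big[a(c)+\langle g,w\rangle+O(\eta)\big]+O\big(\nu(1+y)\big).\tag{20}$$
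Here $\vartheta=jk(X\mp v_jt)$, the function $a$ is smooth, and $g$ is a complex profile. Taking absolute values gives $y\lesssim1+s$, so $W\lesssim L^{-1}+t^2L^{-3}$.

We can do better if $N_*$ stays away from every $\gamma^2/j^2$, because $c\mp v_j$ then stays away from zero. In that case
$$ka\,e^{-i\vartheta}=\frac d{dt}\Big[\frac{ia\,e^{-i\vartheta}}{j(c\mp v_j)}\Big]-\frac{ka\,e^{-i\vartheta}}{c\mp v_j}(\dot X-c)+O(|\dot c|).$$
We insert (16) and apply (17), with $\ell=k$, to both terms linear in $w$. Integrating (20) and using (19), we get for $t\le L^2$
$$y\lesssim1+\int_0^t(k\eta+\nu y)\lesssim1+\int_0^t\big(y^2/L^2+\nu y\big).$$
Thus $y\lesssim1$ up to a small multiple of $L^2$, and $W\lesssim1/L$ there. Inserting these bounds in (19) proves the following.

**Theorem 1.** *Fix $0\le\gamma<1$, $0<N_0<1$ and $T,\delta>0$. There are $C,\delta_0>0$ such that, if $\varepsilon\le\delta_0$ and $\nu t_1\le T$, then*
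$$\inf_X\big\|(\rho-1,u)(t)-Q_{c_*(t),1}(\cdot-X)\big\|\le C\sqrt{\nu+1/L},\qquad0\le t\le t_1,\tag{21}$$
*in either of the following cases:*

*(a) $N_*\ge\gamma^2+\delta$ on $[0,t_1]$;*

*(b) $t_1\le\delta_0L^2$, and $|N_*-\gamma^2/j^2|\ge\delta$ on $[0,t_1]$ for all $j\ge1$.*

*With no condition on the depth, (21) holds for $t_1\le\delta_0L^{3/2}$ after $CtL^{-3/2}$ is added to its right side.*

For $\nu=0$, case (a) covers all times. If $\nu L^{3/2}\to\infty$, the last statement justifies (9) on every interval $\nu t\le T$, including passages through resonance.

### 4.5 Resonant depths

The remaining cases use $M=M'\ge1$ and $\Gamma\le1$. Then $W=0$, and (19) gives $\|w\|\lesssim L^{-1/2}$. Consequently $\|Z\|_{L^1}\lesssim1$ and $|\Phi[\Pi n]|_5\lesssim1/L$.

We first bound the background. Let $\gamma\ne1$ and $q=\sqrt{\max(\gamma^2-1,0)}$. Put $\beta=b-1$ and
$$\mathcal N^2=\sum_j(1+j^{10})\big(d_j|\hat\beta_j|^2+|\hat V_j|^2\big)+L^{-1}\!\int\beta\,(k^{-5}\partial_x^5V)^2 .$$
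Here $d_0=1$ and $d_j=|v_j^2|$, except that $d_j=q^2/j^2$ if $v_j=0$. For small $A$, $\mathcal N$ is equivalent to $|(\beta,V)|_5$.

The undamped linear part of (11) is $\hat\beta_j'=-ij\hat V_j$, $\hat V_j'=-ijv_j^2\hat\beta_j$. It conserves each stable summand and increases the others at a rate at most $2q$. The cubic correction symmetrizes the principal part, so the terms with six derivatives cancel after integration by parts. The remaining nonlinear terms are $O(\mathcal N^3)$, and the damping contains no derivatives. Hence
$$\mathcal N'\le(q+C\Gamma+C\mathcal N)\mathcal N+C/L,\qquad\mathcal N(0)=0.\tag{22}$$

Now take $\nu=0$, $\gamma<1$ and $N_0=\gamma^2/j^2$, so that $c_0=v_j$. Choose $M=j$ and consider $s\lesssim L^{1/3}$. By (22), $A\lesssim L^{-2/3}$ and $\bar A\lesssim L^{-1/3}$. Thus (19) holds throughout, and $\dot X=c+O(L^{-1/2})$. Moreover $(\rho-1,u)=Q_{c_0,1}(\cdot-X)+o(1)$ in norm.

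For each fixed $l\ge1$, equation (8) becomes
$$(Lz_l^\pm)'=\mp ilv_lLz_l^\pm-il\,e^{-ilkX}\big(v_lp_0\pm\Xi_0+o(1)\big).$$
Only $z_j^+$ is resonant. Integration by parts shows that every other $Lz_l^\pm$ is $o(L^{1/3})$.

The Fourier coefficients of $(\beta,V)$ differ from those of $(\rho-1,u)$ by $O(1/L)$. The means are $O(1/L)$ by conservation of mass and circulation, and the bound on $A$ controls the Fourier tail. With $\chi=Lz_j^+e^{ijkX}$, Parseval's identity therefore gives
$$\int\beta V=\frac{|\chi|^2}{2c_0L}+o(L^{-1/3}).$$
The total momentum $\int(\rho-1)u=\int\beta V+p(c,1)+O(A)$ is conserved. Since $\partial_cp=-4\kappa$ and $c_0p_0+\Xi_0=2\kappa_0^3$, we obtain
$$c-c_0=\frac{|\chi|^2}{8\kappa_0c_0L}+o(L^{-1/3}),\qquad \chi'=ij\big[(\dot X-c_0)\chi-2\kappa_0^3+o(1)\big].$$
We divide $\chi$ by $(16\kappa_0^4c_0L)^{1/3}$ and apply Gronwall's inequality in the rescaled time. Since $N=1-c^2+O(L^{-1/2})$, this proves the following.

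**Theorem 2.** *Let $\nu=0$, $0<\gamma<1$ and $N_0=\gamma^2/j^2$. Let $Y$ solve $dY/d\tau=i|Y|^2Y-i$ with $Y(0)=0$. As $L\to\infty$, uniformly for bounded $\tau$,*
$$N(t)=N_0-\Big(\frac{4\kappa_0^5c_0^2}{L}\Big)^{1/3}\big(|Y(\tau)|^2+o(1)\big),\qquad \tau=jkt\Big(\frac{\kappa_0^5}{2c_0L}\Big)^{1/3}.$$

The equation for $Y$ is a one-particle form of the single-wave model of beam–plasma theory [12]. Its orbit is the closed curve $|Y|^4=4\operatorname{Re}Y$, which contains no equilibrium, so $Y$ is periodic. To leading order, the soliton loses the depth $4(\kappa_0^5c_0^2/L)^{1/3}$ and then regains it. This exceeds $L^{-1/2}$, so the resonant depths cannot be admitted in Theorem 1(a) or (b).

### 4.6 Above the Jeans length

Let $\gamma>1$ and $\nu L\ln L\lesssim1$, and take the initial state (7). Choose $M=M'$ large enough for (10). The first mode of (8) has the exponents
$$\sigma_\pm=\Gamma q^2\pm\sqrt{\Gamma^2q^4+q^2},$$
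and its growth rate in $t$ is $\sigma=k\sigma_+$.

Consider times with $e^{\sigma t}\le\delta_0L$. Then $\nu t\lesssim1$ and $\sigma t=qs+O(1)$. As long as $\int\mathcal N\,ds\le1$, inequality (22) gives $A+\bar A\lesssim e^{\sigma t}/L$. For small $\delta_0$, continuity extends this bound and (19) to the whole interval.

The variables $z_\pm=\sigma_\pm\hat\rho_1-i\hat u_1$ satisfy $z_\pm'=\sigma_\pm z_\pm+f_\pm$, where
$$f_\pm=-i\sigma_\pm\hat S_1-\hat B_1+O\big((\Gamma+k)E/L\big).$$
Since $E\lesssim1+LA^2$, we have $f_\pm=O(L^{-1}+L^{-2}e^{2\sigma t})$. The decaying variable $z_-$ obeys the same bound.

As $L\to\infty$, we have $\sigma_\pm\to\pm q$ and $Lz_+(0)\to-2\kappa_0q+i\varphi_0$. On bounded $s$-intervals, (16) and (19) give $Lf_+\to-(iqp_0+\Xi_0)e^{-ic_0s}$. Duhamel's formula then shows that, up to $o(1)+O(e^{-\sigma t}+e^{\sigma t}/L)$, the quantity $Le^{-\sigma t}z_+$ equals
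$$-2\kappa_0q+i\varphi_0-\frac{iqp_0+\Xi_0}{q+ic_0}=-\frac{2\kappa_0\gamma^2}{q+ic_0}.$$
The last equality follows from (5). Since $\hat\rho_1=(z_+-z_-)/(\sigma_+-\sigma_-)$, we have proved the following.

**Theorem 3.** *Let $\gamma>1$ and $q=\sqrt{\gamma^2-1}$, let $\nu L\ln L$ be bounded, and put $\sigma=\nu q^2+\sqrt{\nu^2q^4+k^2q^2}$. There is $\delta_0>0$ such that, for large $L$ and $e^{\sigma t}\le\delta_0L$, the solution with data (7) is the sum of*

- *a smooth background within $O(e^{\sigma t}/L)$ of $(1,0)$,*
- *a soliton of speed $c_*+O(L^{-1/2}+e^{\sigma t}/L)$, and*
- *a remainder of norm $O(L^{-1/2})$.*

*Uniformly on this interval, as $L\to\infty$,*
$$\hat\rho_1=-\frac{e^{\sigma t}}L\Big[\frac{\gamma^2\sqrt{N_0}}{q(q+ic_0)}+o(1)+O\Big(e^{-\sigma t}+\frac{e^{\sigma t}}L\Big)\Big].$$
*In particular, the density contrast $2|\hat\rho_1|$ first reaches a small fixed value $\Delta$ at the time*
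$$t_\Delta=\frac1\sigma\Big[\ln\frac{\Delta\,L\,q\sqrt{\gamma^2-N_0}}{2\gamma^2\sqrt{N_0}}+O(\Delta)+o(1)\Big].\tag{23}$$

The leading coefficient of $\hat\rho_1$ never vanishes, so the state (7) seeds the instability at every depth.

## 5 Conclusions and Discussions

We have followed solitons of any fixed depth $0<N_0<1$ in the full dissipative Gross–Pitaevskii–Poisson system. Dissipation erodes them according to (9). For small depth this law reduces to the damping term of (1), which is thereby confirmed and extended.

The gravitational term of (1) does not carry over to fixed depth. For $\nu=0$ it would remove a fixed fraction of the depth in a time of order $L^2$. Theorem 1 bounds the actual change by $O(L^{-1/2})$ at nonresonant depths, and does so for all time when $N_0>\gamma^2$. At resonance the exchange with the sound wave is reversible on the time scale $L^{4/3}$. Above the Jeans length, the background acquires a contrast independent of $L$ at the time (23), while the soliton is still intact. Physically, steady radiative loss needs room for the waves to escape, and a fluid that large is Jeans unstable.

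Our constants are not uniform as $N_0\to0$. The theorems therefore do not address the joint limit in which the depth vanishes together with $k_J$, where the reduced equation of [2] is formally derived. The black soliton, the marginal length $\gamma=1$, passage through resonance for $\nu\lesssim L^{-3/2}$, and transverse perturbations also remain open.
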